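\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Traversable wormholes with no exotic matter anywhere:
$f(R)$ modified gravity and noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In $f(R)$ modified gravity, the throat of a wormhole can be threaded
with ordinary matter. We determine when this is possible for the entire
spacetime. For a theory with an Einstein limit and $f''>0$, a static
wormhole with two asymptotically flat ends and no exotic matter exists
if and only if $f'$ has a zero. In particular, for every $\alpha>0$ the
theory $f=R+\alpha R^2$ admits smooth, geodesically complete wormholes
with two Schwarzschild ends whose matter meets the dominant energy
condition everywhere. The mouths can be (a) surrounded by the smeared
sources of noncommutative geometry and (b) placed in the same universe.
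The solutions have a compact hyperbolic core in which $f'<0$. Neither
the change of sign nor the loss of spherical symmetry can be avoided.
\end{abstract}

\section{Introduction}\label{S:intro}

In units with $c=G=1$, metric $f(R)$ gravity is defined by the action
\begin{equation}
 S=\frac{1}{16\pi}\int\sqrt{-g}\,f(R)\,d^4x+S_{\text{matter}}.
\end{equation}
With $F=f'(R)$, its field equations read
\begin{equation}\label{E:field}
 FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F
 +g_{\mu\nu}\Box F=8\pi T_{\mu\nu}.
\end{equation}
We assume that $f$ is smooth on the real line and that
\begin{equation}\label{E:class}
 f(0)=0,\qquad f'(0)=1,\qquad f''>0.
\end{equation}
The first two conditions give Einstein's theory at low curvature, and
the third is the usual stability requirement on the scalar mode
\cite{SF10}. The main example is Starobinsky's model \cite{aS80},
\begin{equation}
 f(R)=R+\alpha R^2,\qquad \alpha>0,
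\end{equation}
which will be called the \emph{quadratic case}.

Kuhfittig's survey \cite{pK21} concludes that both $f(R)$ gravity and
noncommutative geometry allow nonexotic matter at the throat of a
wormhole. The argument, based on Refs. \cite{LO09,pK20}, assumes zero
tidal forces and concerns only the vicinity of the throat. Further
spherically symmetric examples are discussed in Refs.
\cite{HLMS,PS15} and, with additional derivative terms, in Ref.
\cite{RCD26}. Vacuum wormholes exist for $f=R^2$ \cite{DE15}, but in
that theory $f'(0)=0$.

For complete wormholes in theories with an Einstein limit, the known
general results are negative. It is shown by Bronnikov and Starobinsky
\cite{BS07} that exotic matter is needed if $F$ is positive everywhere,
including at infinity. Wormholes in which $F$ changes sign are known,
but according to Refs. \cite{BS07,BSS10}, the remote mouth then lies in
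a region of antigravity, so that they cannot join two parts of our
Universe. For the closely related case of a nonminimally coupled scalar
field, Barcel\'o and Visser \cite{BV99} proposed to remove this defect
by adding shells of ordinary matter. Butcher \cite{lB15} proved that no
such repair is possible in static spherical symmetry and argued
informally that giving up the symmetry is unlikely to help.

The purpose of this paper is to show that in $f(R)$ gravity it does
help. With the definitions of Sec. \ref{S:wormholes}, we prove the
following for every $f$ satisfying (\ref{E:class}).
\begin{enumerate}
\item[(I)] If $f'$ has a zero, then for every sufficiently large $M$
there is a smooth, geodesically complete, two-ended wormhole whose
matter meets the weak energy condition everywhere. Both ends are
exactly Schwarzschild, with mass $M$, for $r\ge 11M/4$. In the quadratic
case the dominant energy condition holds everywhere.
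\item[(II)] The same energy conditions can be met when the exterior
regions have the shape function of noncommutative geometry. They can
also be met by a static wormhole whose two mouths lie arbitrarily far
apart in a single asymptotically flat universe.
\item[(III)] If $f'$ has no zero, every two-ended wormhole contains
exotic matter. So does every spherically symmetric one, whether or not
$f'$ has a zero.
\end{enumerate}
Statements (I) and (II) are the new results. Statement (III) is in
substance due to Refs. \cite{BS07,lB15}. We include its short proof
because it shows that (I) covers exactly the theories it can. The
discussion of dark matter in Ref. \cite{pK21} is not pursued here.

\section{Traversable wormholes}\label{S:wormholes}

We consider smooth static line elements
$ds^2=-e^{2\Phi}dt^2+h_{ij}dx^idx^j$, where $h$ is a Riemannian metric
on a connected three-manifold without boundary. We speak of a
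\emph{two-ended wormhole} if this manifold is the union of a compact
set and two asymptotically flat ends. On each end, the derivatives of
order $j=0,\dots,3$ of $h-h_{\text{flat}}$ and of $\Phi-\text{const}$
are to be $O(r^{-1-j})$.

The redshift function $\Phi$ is then bounded, so there is no horizon
and timelike curves pass in both directions. The spacetime is also
geodesically complete, since $h$ is complete and the conserved energy
of a geodesic bounds its velocity. As in Morris and Thorne \cite{MT88},
we design the metric and obtain the matter from the field equations.
The tensor $T_{\mu\nu}$ given by Eq. (\ref{E:field}) is automatically
conserved.

Matter is \emph{exotic} if it violates the null energy condition (NEC),
$T_{\mu\nu}k^\mu k^\nu\ge0$ for all null $k^\mu$. For energy density
$\rho$, radial pressure $p_r$, and lateral pressure $p_t$, the NEC says
that $\rho+p_r\ge0$ and $\rho+p_t\ge0$. The weak energy condition (WEC)
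adds $\rho\ge0$. The dominant energy condition (DEC) says that
$\rho\pm p_r\ge0$ and $\rho\pm p_t\ge0$.

\subsection{$f(R)$ modified gravity}

In a spherically symmetric region we use the proper radial distance $l$:
\begin{equation}\label{E:line}
 ds^2=-e^{2\Phi(l)}dt^2+dl^2+r^2(l)\,(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Denote $d/dl$ by a dot and let $K=\dot\Phi$, $H=\dot r/r$, and $y=1/r$.
The orthonormal components of the Ricci tensor are
\begin{gather*}
 R_{00}=\dot K+K^2+2HK,\qquad R_{11}=-\dot K-K^2-2\dot H-2H^2,\\
 R_{22}=R_{33}=y^2-\dot H-2H^2-HK.
\end{gather*}
Taking the trace, we have
\begin{equation}\label{E:ODE}
 4\dot H+2\dot K=-R-6H^2-4HK-2K^2+2y^2,\qquad \dot y=-Hy.
\end{equation}
Eq. (\ref{E:field}) now yields
\begin{align}
 8\pi\rho&=\tfrac12f+F(\dot K+K^2+2HK)-2H\dot F-\ddot F,\label{E:rho}\\
 8\pi(\rho+p_r)&=FS_r+K\dot F-\ddot F,\label{E:pr}\\
 8\pi(\rho+p_t)&=FS_t-(H-K)\dot F,\label{E:pt}
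\end{align}
where $S_r=R_{00}+R_{11}$ and $S_t=R_{00}+R_{22}$. Using Eq.
(\ref{E:ODE}),
\begin{align}
 S_r&=\tfrac12R+\dot K+K^2+4HK+H^2-y^2,\label{E:Sr}\\
 S_t&=\tfrac14R+\tfrac32\dot K+\tfrac32K^2+2HK-\tfrac12H^2
      +\tfrac12y^2\label{E:St}\\
    &=y^2-(\dot H-\dot K)-(2H+K)(H-K).\label{E:St2}
\end{align}

Since $f''>0$, we can regard $R$ and $f$ as smooth functions of $F$ on
the open interval $f'(\mathbb R)$. We may therefore prescribe $F(l)$ and
$K(l)$ and solve Eq. (\ref{E:ODE}) for $H$ and $y$. The Ricci scalar of
the resulting metric satisfies $f'(R)=F$ exactly, for the given
function $f$.

\subsection{Necessary conditions}\label{S:necessary}

To prove (III), consider a two-ended wormhole that meets the NEC, and
suppose first that $F>0$ throughout. We use Penrose's focusing argument
\cite{rP65} with a weighted expansion, as in Ref. \cite{jC10}. Along a
null geodesic with affine parameter $s$, Eq. (\ref{E:field}) gives
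$d^2F/ds^2\le FR_{\mu\nu}k^\mu k^\nu$. Let $u=d\ln F/ds$, and let
$\Theta$ be the expansion of a twist-free null congruence. By the
Raychaudhuri equation,
\begin{equation}
 \frac{d}{ds}(\Theta+u)\le-\tfrac12\Theta^2-u^2\le-\tfrac13(\Theta+u)^2.
\end{equation}
For the ingoing rays normal to a large sphere in one end, $\Theta+u<0$
initially, because $\Theta\sim-2/r$ and $u=O(r^{-4})$. Each ray
therefore reaches a focal point.

These rays project to geodesics of the complete optical metric
$e^{-2\Phi}h$. Take shortest optical geodesics from the sphere to points
receding to infinity in the other end. A subsequence converges to an
ingoing normal geodesic that minimizes the distance from the sphere
along its whole length. It has no focal point, which is a
contradiction.

Next, drop the assumption on $F$ and suppose that the line element is
(\ref{E:line}) for all real $l$. Eqs. (\ref{E:pt}) and (\ref{E:St2})
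give the identity used in Ref. \cite{lB15}:
\begin{equation}\label{E:Butcher}
 \frac{d}{dl}\left[e^\Phi r^2F(H-K)\right]
 =e^\Phi\left[F-8\pi r^2(\rho+p_t)\right].
\end{equation}
Since $F\to1$ at both ends, any maximal interval on which $F<0$ is
bounded. The bracket on the left would vanish at both endpoints while
strictly decreasing between them. So $F\ge0$. By Eq. (\ref{E:pr}),
$\ddot F-K\dot F-\max(S_r,0)F\le0$, and the strong maximum principle
gives $F>0$. This case has already been excluded, which proves (III).

\section{Wormholes without exotic matter}\label{S:construction}

From now on $f'$ has a zero. The idea behind (I) is the following. If
$\Phi$ is constant and space is hyperbolic, then
$R_{\mu\nu}k^\mu k^\nu<0$ for every null vector. If the curvature is
large enough to make $F$ negative, Eq. (\ref{E:field}) shows that the
matter meets the NEC. We will pass from a Schwarzschild exterior to
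such a region. Eq. (\ref{E:Butcher}) forbids a return to $F>0$ across a
concentric sphere, but it does not forbid a second mouth about a
different center. The gluing was suggested by the connected sums of
manifolds with negative Ricci curvature in Ref. \cite{GY86}.

By the \emph{required inequalities} we mean $\rho>0$, $\rho+p_r>0$, and
$\rho+p_t>0$, together with $\rho-p_r>0$ and $\rho-p_t>0$ in the
quadratic case. We fix a unit of length and allow constants to depend
on $f$.

\subsection{The outer layer}\label{S:outer}

Let $l$ increase inward. For $l\le0$ we take the region $r\ge r_0$ of
the Reissner--Nordstr\"om metric, $e^{2\Phi}=1-2M/r+q^2/r^2$, with
\begin{equation}\label{E:cases}
 (q,r_0)=(0,\,11M/4)\qquad\text{or}\qquad(q,r_0)=(M,\,3M/2).
\end{equation}
The second choice is needed only in Sec. \ref{S:same}. Since $R=0$,
Eq. (\ref{E:field}) holds with $\rho=-p_r=p_t=\rho_e$, where
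$\rho_e=q^2/(8\pi r^4)$.

Put $\epsilon=1/M$. At $l=0$, the quantities $H$, $K$, and $y$ are fixed
multiples of $\epsilon$. In both cases $r_0$ lies inside the photon
sphere, so that
\begin{equation}\label{E:photon}
 (H-K)\big|_{l=0}=\frac{e^{-\Phi}}{r_0}
 \left(\frac{3M}{r_0}-\frac{2q^2}{r_0^2}-1\right)=c_0\epsilon,
 \qquad c_0>0.
\end{equation}
Writing $y=\epsilon z$, we have $q^2y^4=(q/M)^2\epsilon^2z^4$. The
initial-value problems below therefore depend smoothly on $\epsilon$,
including at $\epsilon=0$.

Because $f$ is convex and has negative slope somewhere, there is an
$R_1<0$ with $F_1=f'(R_1)<0$ and $f(R_1)>0$. Then $F<0$ and $f>0$ for
all $R\le R_1$. In the quadratic case we take $F_1=-4$.

Let $\psi(x)$ be the smooth function that vanishes for $x\le0$, has
$\psi''$ proportional to $e^{-1/x}$ for $x>0$, and has $\psi(1)=1$. For
a small $\delta>0$, set
\begin{equation}
 F(l)=1-(1-F_1)\,\psi(l/\delta),\qquad l\le\delta.
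\end{equation}
Since $0<\psi\le\psi'\le\psi''$ on $(0,1]$, we have $\dot F<0$,
$\ddot F<0$, and
\begin{equation}\label{E:hierarchy}
 1-F\le\delta|\dot F|\le\delta^2|\ddot F|\qquad(0<l\le\delta).
\end{equation}
Choose a smooth function $w(F)$ on $[F_1,1]$ with $w=0$ for $F\ge0$ and
$0<w\le|R|/8$ for $F<0$. We determine $\dot K$ from Eq. (\ref{E:St}) by
demanding that
\begin{equation}\label{E:choice}
 S_t=2q^2y^4F-w(F).
\end{equation}

Eqs. (\ref{E:ODE}) and (\ref{E:choice}) form a smooth system for
$(H,K,z)$ that contains $F$ but not its derivatives. For small $\delta$
and $\epsilon$, its solution exists on $[0,\delta]$ and is bounded
uniformly in both parameters. For $F\equiv1$ it is solved by the
Reissner--Nordstr\"om metric, so the junction at $l=0$ is smooth.

Now $|R|$, $|f|$, and $w$ are $O(1-F)$, and $1-F$ is increasing. By
Gronwall's inequality, $H$, $K$, $z$, and hence $\dot K$ differ from
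their Reissner--Nordstr\"om values at the same $l$ by $O(1-F)$. Eqs.
(\ref{E:rho})--(\ref{E:pt}) and (\ref{E:hierarchy}) then give, uniformly
in $\epsilon$,
\begin{align*}
 8\pi\rho&=8\pi\rho_e+|\ddot F|\,[1+O(\delta)],\\
 8\pi(\rho+p_r)&=|\ddot F|\,[1+O(\delta)],\\
 8\pi(\rho+p_t)&=16\pi\rho_e+|\ddot F|\,O(\delta).
\end{align*}
So $\rho$, $\rho\pm p_r$, and $\rho-p_t$ are positive on $(0,\delta]$
if $\delta$ is small. The remaining combination is exactly
\begin{equation}\label{E:outerpt}
 8\pi(\rho+p_t)=2q^2y^4F^2-Fw+(H-K)|\dot F|.
\end{equation}
By Eqs. (\ref{E:St2}) and (\ref{E:choice}), $D=H-K$ satisfies
$\dot D+(2H+K)D=w+O(\epsilon^2)$. In view of Eq. (\ref{E:photon}),
$D>0$ on $[0,\delta]$ for small $\epsilon>0$, and $D\ge0$ for
$\epsilon=0$. It follows that the DEC holds strictly on $(0,\delta]$ for
small $\epsilon>0$. At $l=\delta$ it holds strictly for $\epsilon=0$ as
well, because $-Fw>0$ there.

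We also need the values at $l=\delta$ for $\epsilon=0$. In this case $H$
and $K$ start from zero and are $O(\delta)$, so that
\[
 \dot K\ge\tfrac1{12}|R|-O(\delta^2),\qquad
 4\dot H+2\dot K=|R|+O(\delta^2).
\]
The integral $I=\int_0^\delta|R|\,dl$ is a fixed positive multiple of
$\delta$. Define $H_1=H(\delta)+\tfrac12K(\delta)$ and
$\lambda=|\dot F(\delta)|$. Then $4H_1=I\,[1+O(\delta^2)]$. Since
$|\dot F|\le\lambda$, we also have $\lambda I\ge\int_{F_1}^1|R|\,dF$,
which equals $\tfrac52|R_1|$ in the quadratic case. We now fix $\delta$
so small that, in addition to the above,
\begin{equation}\label{E:data}
 K(\delta)>0,\qquad 0<H_1<\sqrt{|R_1|/6},
\end{equation}
and, in the quadratic case,
\begin{equation}\label{E:data2}
 4\lambda H_1>\tfrac12|R_1|.
\end{equation}

\subsection{The inner layers}\label{S:inner}

Our next goal is to reach $\dot F=K=0$ with $H>0$. We first do this for
$\epsilon=0$, so that $y=0$, using piecewise constant values of
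$\ddot F$ and $\dot K$.

Two of the four steps are narrow shells. Suppose that $\ddot F=A/\tau$
and $\dot K=B/\tau$ on an interval of length $\tau$. As $\tau\to0$, the
changes in $F$, $\dot F$, $K$, and $H$ tend to $0$, $A$, $B$, and
$-B/2$, respectively. Uniformly in the shell,
\begin{gather*}
 8\pi\tau(\rho\pm p_r)\to FB-A,\qquad
 8\pi\tau(\rho+p_t)\to\tfrac32FB,\\
 8\pi\tau(\rho-p_t)\to\tfrac12FB-2A.
\end{gather*}
So the DEC holds strictly for small $\tau$ whenever
\begin{equation}\label{E:shell}
 FB>4A\ge0.
\end{equation}
We describe the steps in the limit $\tau\to0$ and restore $\tau$
afterward.

\emph{Step 1.} Insert a shell with $A=0$ and $B=-K(\delta)$. Condition
(\ref{E:shell}) holds since $F_1<0$. Behind the shell, $K=0$, $H=H_1$,
and $\dot F=-\lambda$.

\emph{Step 2.} Keep $K=0$ and $\dot F=-\lambda$ until $R=-6\kappa^2$,
where $\kappa$ is a large number to be chosen. Here $|R|$ increases and
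$4\dot H=|R|-6H^2$. The right side is initially positive by
(\ref{E:data}). It stays positive, since its derivative at a first zero
would be positive. Thus $H$ increases and $H^2<|R|/6$, and
\begin{align*}
 8\pi\rho&=\tfrac12f+2\lambda H>0,\\
 8\pi(\rho+p_r)&=|F|\left(\tfrac12|R|-H^2\right)>0,\\
 8\pi(\rho+p_t)&=|F|\left(\tfrac14|R|+\tfrac12H^2\right)+\lambda H>0.
\end{align*}
In the quadratic case, $f=\tfrac12|R|(|F|-1)$,
$|R|=(1+|F|)/(2\alpha)$, and $|F|\ge4$. Hence
\begin{align*}
 8\pi(\rho-p_t)&>f-\tfrac13|F||R|=\tfrac16|R|(|F|-3)>0,\\
 8\pi(\rho-p_r)&=4\lambda H+|F|H^2-\tfrac12|R|.
\end{align*}
The last expression is initially positive by (\ref{E:data2}), and its
derivative is
\[
 \lambda(|R|-5H^2)+2|F|H\dot H-\frac{\lambda|R|}{2(1+|F|)}
 >\lambda|R|\left(\frac16-\frac1{10}\right)>0.
\]
So the required inequalities hold. Observe also that in the quadratic
case $|R|$ grows linearly with $l$, so that $H$ cannot remain bounded.
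Its final value therefore tends to infinity with $\kappa$.

\emph{Step 3.} Let $k=5\lambda/|F_1|$, which does not depend on
$\kappa$. Insert a shell with $A=\lambda$ and $B=-k$. Condition
(\ref{E:shell}) holds because $FB\ge5\lambda$. Behind the shell,
$\dot F=0$, $K=-k$, and $k/2<H<\kappa+k/2$.

\emph{Step 4.} Keep $F$ constant and let $\dot K=\eta$, where
$0<\eta\le1$, until $K=0$. Then keep $K=0$ for one more unit of length.
Throughout this step,
\[
 4\dot H=6\kappa^2-2\dot K-2K^2-4HK-6H^2,\qquad -k\le K\le0.
\]
Put $H_*=[k^2+2+1/(3\alpha)]^{1/2}$ in the quadratic case and $H_*=k/2$
otherwise. For large $\kappa$, $H$ starts in $[H_*,\kappa+k]$. It
remains there, since $\dot H>0$ at the left endpoint and $\dot H<0$ at
the right one. In particular, $K(K+2H)\le0$, and we obtain
\begin{align*}
 8\pi\rho&\ge\tfrac12f-|F|\eta,\\
 8\pi(\rho+p_r)&\ge|F|\left[3\kappa^2-(\kappa+k)^2-1\right],\\
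 8\pi(\rho+p_t)&\ge\tfrac32|F|\left(\kappa^2-k^2-1\right).
\end{align*}
In the quadratic case, $f=3\kappa^2(|F|-1)$ and
$3\kappa^2\le|F|/(3\alpha)$, so that
\begin{align*}
 8\pi(\rho-p_r)&=|F|(H^2-K^2-\dot K)-3\kappa^2\ge|F|,\\
 8\pi(\rho-p_t)&\ge\tfrac12|F|
 \left[3\kappa^2-(\kappa+k)^2-k^2-1-\frac{2}{3\alpha}\right].
\end{align*}
All five bounds are positive if we first fix $\kappa$ large and then
$\eta$ small.

It remains to make the metric smooth and $M$ finite. In Eq.
(\ref{E:ODE}), $\dot K$ has a constant coefficient. So on a bounded
interval, the variables $(F,\dot F,H,K,z)$ depend continuously, in the
uniform norm, on their initial values, on $\epsilon$, and on
$(\ddot F,\dot K)$ in the $L^1$ norm. Moreover, $\rho$, $p_r$, and $p_t$
are affine in $(\ddot F,\dot K)$, with coefficients continuous in these
variables and in $\epsilon$.

Fix $\tau>0$ so small that the required inequalities hold in both
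shells and, by continuity, in Steps 2 and 4, whose lengths are kept
unchanged. They then hold with a positive margin on a compact interval
$[\delta,L]$, including on both sides of every jump. They therefore
survive the following three changes.
\begin{enumerate}
\item Replace $\epsilon=0$ by any sufficiently small $\epsilon>0$,
keeping the same $\ddot F$ and $\dot K$ on $[\delta,L]$.
\item On a very short interval at each jump, including the one at
$l=\delta$, pass smoothly from one pair $(\ddot F,\dot K)$ to the other
through convex combinations. Affine inequalities are preserved by such
combinations.
\item The first two changes leave arbitrarily small residual values of
$\dot F$ and $K$. Cancel them by adding small smooth bumps to $\ddot F$
and $\dot K$ inside the last unit interval.
\end{enumerate}
For every sufficiently large $M$, we now have a smooth metric for
$l\le L$ that meets the required inequalities on $(0,L]$. Near $l=L$ we
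have $K=0$, $H>0$, and a constant $R<R_1$, which we again denote by
$-6\kappa^2$. Since $H<0$ at $l=0$, the function $r(l)$ has a minimum in
between. This is the throat.

\subsection{The hyperbolic core}\label{S:core}

Continue the solution to all $l\ge L$ with $K=0$ and $F$ constant. Then
$4\dot H=6\kappa^2-6H^2+2y^2$, so $H$ stays between positive constants
and $r\to\infty$. In terms of $Z=H^2-y^2$,
\begin{gather*}
 8\pi\rho=\tfrac12f,\qquad 8\pi(\rho+p_r)=|F|(3\kappa^2-Z),\\
 8\pi(\rho+p_t)=\tfrac12|F|(3\kappa^2+Z).
\end{gather*}
Eq. (\ref{E:ODE}) gives $\dot Z=3H(\kappa^2-Z)$, whence
$Z=\kappa^2-\mu/r^3$ for a constant $\mu$. At the limiting value
$Z=\kappa^2$, the pressure is isotropic and
\begin{equation}\label{E:core}
 8\pi\rho=\tfrac12f>0,\qquad 8\pi(\rho+p)=2\kappa^2|F|>0,
\end{equation}
while $8\pi(\rho-p)=\kappa^2(|F|-3)>0$ in the quadratic case. The
required inequalities are affine in $Z$, and $Z$ moves monotonically
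between two values at which they hold. So they hold for all $l\ge L$.

In the notation of Morris and Thorne, $\dot r^2=1-b(r)/r$, this region
has the shape function $b=\mu-\kappa^2r^3$. Let $\chi$ be a smooth
cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and
replace $b$ by
\begin{equation}
 b(r)=\mu\,\chi(r/r_1)-\kappa^2r^3.
\end{equation}
Here $R=2b'/r^2$, and we set $F=f'(R)$. On $r_1\le r\le2r_1$ we have
$d/dl=\sqrt{1-b/r}\;d/dr$ with $\sqrt{1-b/r}\sim\kappa r$. Consequently,
$Z-\kappa^2$, $R+6\kappa^2$, $\dot F$, and $\ddot F$ are all
$O(r_1^{-3})$ there. For large $r_1$, the matter is thus arbitrarily
close to (\ref{E:core}) and meets the required inequalities. For
$r\ge2r_1$, space is exactly hyperbolic, with curvature $-\kappa^2$. We
cut it off at $r=3r_1$ and call the resulting piece a \emph{mouth}.

Finally, we need a closed three-manifold $X$ of curvature $-\kappa^2$
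containing two disjoint embedded balls of areal radius $3r_1$. Closed
hyperbolic three-manifolds exist \cite{WS33}, and their fundamental
groups are finitely generated matrix groups. By Malcev's theorem
\cite{aM40}, such a group is residually finite: any finite set of
nontrivial elements lies outside some normal subgroup of finite index.
Only finitely many conjugacy classes correspond to closed geodesics
shorter than a given length, so some finite cover has no such geodesics.
The injectivity radius can therefore be made as large as we please,
which provides $X$.

Remove from $X$ the two concentric balls of areal radius $2r_1$.
Identify each of the remaining collars $2r_1\le r\le3r_1$ isometrically
with the hyperbolic collar of one copy of the mouth. The function $\Phi$
has the same constant value on both collars, and we extend it to $X$ by
this value. The result is a smooth two-ended wormhole whose core is
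filled with the perfect fluid (\ref{E:core}). With the first choice in
(\ref{E:cases}), this proves (I).

\section{Connecting the wormholes to noncommutative geometry}
\label{S:noncommutative}

In the approach of Ref. \cite{NSS06}, noncommutativity spreads a point
mass over a region of size $\sqrt\beta$. We use the same profile as Ref.
\cite{pK21}:
\begin{equation}\label{E:smeared}
 \rho_\beta(r)=\frac{M\sqrt\beta}{\pi^2(r^2+\beta)^2},
 \qquad \beta\le M^2.
\end{equation}
The wormholes of Refs. \cite{pK21,pK20} are spherically symmetric. By
Sec. \ref{S:necessary}, which does not use $f''>0$, no smooth $f$ with
$f'(0)=1$ can free them of exotic matter everywhere. The wormholes of
Sec. \ref{S:construction}, on the other hand, can accommodate the
profile (\ref{E:smeared}). This rests on two observations.

First, Eq. (\ref{E:field}) can be written
\[
 8\pi T_{\mu\nu}=FG_{\mu\nu}+\tfrac12(FR-f)g_{\mu\nu}
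 -\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F.
\]
Suppose that, in the static orthonormal frame of an exterior region,
\begin{equation}\label{E:scale}
 \nabla^jR=O(\sigma/M^j)\quad(j=0,1,2),\qquad 0<\sigma=O(M^{-2}),
\end{equation}
for some function $\sigma$. Since $FR-f=O(R^2)$, it follows that
\begin{equation}\label{E:small}
 8\pi T_{\mu\nu}=FG_{\mu\nu}+O(\sigma/M^2),\qquad F=1+O(M^{-2}).
\end{equation}

Second, the exterior of a mouth can be deformed. Let $g$ be the metric
of the mouth, with $M$ fixed. Let $g_\beta$ be static, spherically
symmetric metrics for $l\le\delta$ that depend smoothly on $\sqrt\beta$,
with $g_0$ the Reissner--Nordstr\"om metric of Sec. \ref{S:outer}.
Assume that for small $\beta>0$, their matter meets the DEC strictly for
$l\le0$, with a margin at $l=0$ of at least a positive constant times
$\sqrt\beta$. We claim that
\begin{equation}\label{E:deform}
 g+\chi(2l/\delta)\,(g_\beta-g_0)
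\end{equation}
meets the required inequalities for small $\beta>0$.

Only the interval $[0,\delta]$ has to be checked. Let $E(l,\beta)$ be
one of the quantities required to be positive. It is smooth in $l$ and
$\sqrt\beta$, and $E(l,0)>0$ for $l>0$. If $E(0,0)>0$, the claim follows
by continuity. If $E(0,0)=0$, the assumed margin gives
$\partial E/\partial\sqrt\beta>0$ at $(0,0)$, and hence nearby. So
$E(l,\beta)>E(l,0)\ge0$ on some fixed interval $[0,l_0]$, and continuity
takes care of $[l_0,\delta]$.

\subsection{The noncommutative shape function}

Take $q=0$. For $g_\beta$ we use the Morris--Thorne metric with
\begin{equation}
 b(r)=\frac{4M}{\pi}\left(\tan^{-1}\frac{r}{\sqrt\beta}
 -\frac{r\sqrt\beta}{r^2+\beta}\right),\qquad
 \Phi'(r)=\frac{b}{2r(r-b)},
\end{equation}
where $\Phi(\infty)=0$ and $r$ is related to the coordinate $l$ as in
the Schwarzschild metric. Up to an additive constant, $b$ is the shape
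function of Ref. \cite{pK21}. The family is smooth in $\sqrt\beta$
because $\tan^{-1}(r/\sqrt\beta)=\pi/2-\tan^{-1}(\sqrt\beta/r)$.

The Einstein tensor is $8\pi\rho_\beta\,\text{diag}(1,0,\nu,\nu)$, where
$\nu=b/[4(r-b)]$. Since $b<2M$, we have $0<\nu<2/3$ for $r\ge11M/4$.
Also, $R=8\pi\rho_\beta(1-2\nu)$ satisfies (\ref{E:scale}) with
$\sigma=\rho_\beta$, uniformly in $\beta$. By Eq. (\ref{E:small}), for
large $M$,
\[
 \rho=\rho_\beta\,[1+O(M^{-2})],\qquad
 \rho\pm p_r\ge\tfrac14\rho_\beta,\qquad
 \rho\pm p_t\ge\tfrac14\rho_\beta.
\]
Applying (\ref{E:deform}) to both mouths proves the first part of (II)
for all sufficiently small $\beta$.

\subsection{Two mouths in the same universe}\label{S:same}

To keep two mouths at rest, we balance their attraction by electric
repulsion, as is done for a different kind of wormhole in Ref.
\cite{SA96}. For any positive function $V(\mathbf x)$, the
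Majumdar--Papapetrou metric
\begin{equation}
 ds^2=-V^{-2}dt^2+V^2\,d\mathbf x\cdot d\mathbf x
\end{equation}
solves Einstein's equations with an electrostatic field and static
charged dust of density $\sigma=-\nabla^2V/(4\pi V^3)$, where $\nabla^2$
is the flat Laplacian \cite{sM47,aD62}. In particular, $R=8\pi\sigma$.
Let
\begin{equation}
 v(x)=\frac{2M}{\pi x}\tan^{-1}\frac{x}{\sqrt\beta},
 \qquad\text{so that}\qquad\nabla^2v=-4\pi\rho_\beta(x).
\end{equation}
Denote by $x_1$ and $x_2$ the Euclidean distances from two centers a
distance $d$ apart. We use
\[
 V=1+v(x_1)\qquad\text{and}\qquad V=1+v(x_1)+v(x_2),
\]
in each case at distances of at least $M/2$ from the centers involved.

There $1\le V\le5$, while the derivatives of order $j$ of $V$ and of
$\rho_\beta$ are $O(M^{-j})$ and $O(\rho_\beta M^{-j})$, respectively.
So (\ref{E:scale}) holds uniformly in $\beta$ and $d$. The electrostatic
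field meets the DEC. For large $M$, Eq. (\ref{E:small}) therefore gives
\begin{equation}\label{E:dust}
 T_{\mu\nu}U^\mu W^\nu\ge\tfrac12\sigma\,U^0W^0
\end{equation}
in the static orthonormal frame, for all future-directed causal vectors
$U$ and $W$. This is the DEC with a strict margin.

For $\beta=0$, the one-center metric is the Reissner--Nordstr\"om metric
with $q=M$ and $r=x_1+M$, and $x_1=M/2$ corresponds to $r_0=3M/2$. So
for a fixed small $\beta$, (\ref{E:deform}) yields a mouth having the
one-center metric as its exterior.

In the two-center function $V$, we now multiply $v(x_2)$ by
$1-\chi(x_1/M)$ and $v(x_1)$ by $1-\chi(x_2/M)$. On each of the compact
shells $M\le x_i\le2M$, the metric differs from the one-center metric by
$O(1/d)$, together with its derivatives. By (\ref{E:dust}), the DEC
persists there for large $d$. Beyond these shells the metric is the
two-center metric, and for $M/2\le x_i\le M$ it is exactly the
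one-center metric. We can therefore attach a mouth at each sphere
$x_i=M/2$ and join the two through the core $X$. This completes the
proof of (II).

The coordinate time needed to travel through the core does not depend on
$d$, whereas a signal passing between the mouths on the outside needs at
least $d-M$. For large $d$, the wormhole is a shortcut. It contains no
closed timelike curves, since $t$ is a global time function.

\section{Summary}

For the theories (\ref{E:class}), a static two-ended wormhole free of
exotic matter exists precisely when $f'$ has a zero. The matter can then
be made to meet the WEC everywhere, and for $f=R+\alpha R^2$ it can be
made to meet the DEC, however small $\alpha>0$ may be. This extends the
conclusion of Ref. \cite{pK21} from the throat to the whole spacetime,
for a function $f$ given in advance and without assuming zero tidal
forces. Gravity is attractive outside both mouths, which can carry the
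smeared sources of noncommutative geometry and can lie in the same
universe. The restriction on the remote mouth stated in Refs.
\cite{BS07,BSS10} thus fails once spherical symmetry is given up.

These are existence results, and they have limitations. The matter is
specified by a smooth conserved stress-energy tensor rather than by a
Lagrangian. The curvature of the core exceeds $1/\alpha$ in the
quadratic case, so we make no claim about tidal forces on a human
traveler. Most importantly, $F$ is negative in the interior, where the
graviton is a ghost. We have not studied stability, and surfaces with
$F=0$ are known to destabilize other solutions \cite{BS07}. By Sec.
\ref{S:necessary}, no two-ended wormhole without exotic matter can keep
$F$ positive, let alone close to unity as in the slightly modified
gravity of Ref. \cite{pK21}.

\end{document}
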